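\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\gf}{{\mathbb F}}
\newcommand{\tr}{{\rm Tr}}
\newcommand{\calD}{{\mathcal D}}
\newcommand{\frp}{{\mathfrak p}}

\begin{document}

\title{Skew Hadamard Difference Sets from Dickson Polynomials of Order $7$: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Several families of skew Hadamard difference sets arise by applying a permutation polynomial to the nonzero squares of a finite field. In 2013, Ding, Pott and Wang proved that the Dickson polynomial $\calD_7(x,u)$ gives such a set in $(\gf_{3^m},+)$ for every $u\ne0$, provided that $m$ is odd and not divisible by $3$. Their proof rests on Stickelberger's theorem and a long case analysis of ternary carries. In this paper, we give a short, self-contained proof that needs neither. The case analysis is replaced by the observation that a sum of $\ell$ distinct positive odd integers is at least $\ell^2$ and has the parity of $\ell$. The argument applies to every odd permutation polynomial of degree at most $7$ over $\gf_{3^m}$. For even $m$ it yields Paley type partial difference sets, which answers a question of Ding, Pott and Wang.
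\end{abstract}

\section{Introduction}\label{sec-intro}

Let $(G,+)$ be an abelian group with $v$ elements. A subset $D$ of size $k$ is a $(v,k,\lambda)$ \emph{difference set} if every nonzero element of $G$ equals $x-y$ for exactly $\lambda$ pairs $(x,y)\in D\times D$. It is a \emph{skew Hadamard difference set} if, in addition, $D$, $-D$ and $\{0\}$ partition $G$. There is also a symmetric counterpart. A set $D=-D$ of $(v-1)/2$ nonzero elements is a \emph{Paley type partial difference set} if the number of such pairs is $(v-5)/4$ for the elements of $D$, and $(v-1)/4$ for the other nonzero elements.

The classical example, due to Paley~\cite{Pal33}, is the set $Q$ of nonzero squares in $\gf_q$ with $q\equiv3\pmod4$. Ding and Yuan~\cite{DY06} found new examples in characteristic $3$ by applying Dickson polynomials of order $5$ to $Q$; their proof uses planar functions. Ding, Wang and Xiang~\cite{DWX07} obtained another family from the Ree--Tits permutation polynomials by means of Gauss sums. Ding, Pott and Wang~\cite{DPW} then carried the latter method over to Dickson polynomials of order $7$. They use a criterion of Chen, Xiang and Sehgal~\cite{CXS94} to reduce the problem to the divisibility of a character sum, and Stickelberger's theorem to reduce that to two inequalities for ternary digit sums. Most of the work lies in these inequalities, which are proved separately through a theorem on carries and many nested cases.

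Such inequalities have also been studied outside design theory. Katz, Rojas-Le\'on and Tiep~\cite[Section~2]{KRT} show that they characterize finite monodromy for families of character sums. As we recall it, the family relevant here is one of the sporadic cases in the classification of Katz and Tiep~\cite{KT}; we do not use that result. The closest antecedent of our argument is due to Blache~\cite[Section~1]{Bla}, who treats sums without a multiplicative character. He attaches a cyclic sequence of positive integers to each solution of a congruence and splits it at repeated values. He then bounds the length of a piece by summing its distinct entries, which reduces a digit inequality to a finite search.

Our contribution is to notice that, in the presence of the quadratic character, the entries of the corresponding sequence are \emph{odd}. Their size and parity together prove the required inequality outright, and no case is left to check. We also avoid Gauss sums by expanding a power of a lifted trace, in the spirit of Wan's elementary approach to $p$-adic estimates~\cite{Wan95}. The resulting proof uses only basic facts about characters, cyclotomic integers and factorials, and no machine computation.

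Section~\ref{sec-pre} collects these facts. Section~\ref{sec-main} proves the theorem of Ding, Pott and Wang and extends it to even $m$, and Section~\ref{sec-con} contains some closing remarks. The counting argument is given in Appendix~\ref{sec-app}.

\section{Preliminaries and auxiliary results}\label{sec-pre}

Throughout, $q=3^m$ with $m\ge1$, the set of nonzero squares of $\gf_q$ is denoted by $Q$, and $\xi_n=e^{2\pi i/n}$. A polynomial is \emph{odd} if all its monomials have odd degree.

\subsection{Characters and Legendre's formula}

Let $\tr$ be the trace from $\gf_q$ to $\gf_3$. For $\beta\in\gf_q$ and $D\subseteq\gf_q$, put $\psi_\beta(x)=\xi_3^{\tr(\beta x)}$ and $\psi_\beta(D)=\sum_{x\in D}\psi_\beta(x)$. By orthogonality,
\begin{equation}\label{eqn-count}
 |\{(x,y)\in D\times D: x-y=a\}|
 =\frac1q\sum_{\beta\in\gf_q}|\psi_\beta(D)|^2\,\psi_\beta(-a).
\end{equation}

Fix a prime ideal $\frp$ of $R=\bbZ[\xi_{q-1}]$ containing $3$, and identify $R/\frp$ with $\gf_q$. Since $3\nmid q-1$, the prime $3$ is unramified, so the $\frp$-adic valuation satisfies $v_\frp(3)=1$. The Teichm\"uller character $\omega$ sends $x\in\gf_q^*$ to the unique $(q-1)$-th root of unity in $R$ that reduces to $x$. It has order $q-1$, and $\chi=\omega^{-(q-1)/2}$ is the quadratic character.

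For an integer $k\ge0$, let $w(k)$ be the sum of its ternary digits, so that $k$ is a sum of $w(k)$ powers of $3$. Legendre's formula $v_\frp(k!)=(k-w(k))/2$ gives, for $k=k_1+\cdots+k_s$,
\begin{equation}\label{eqn-leg}
 v_\frp\left(\frac{k!}{k_1!\cdots k_s!}\right)
 =\frac{w(k_1)+\cdots+w(k_s)-w(k)}{2}.
\end{equation}

\subsection{The Dickson polynomials of order $7$}

For $u\in\gf_q^*$, the Dickson polynomial of the first kind of order $7$ is the odd polynomial
$$
 \calD_7(x,u)=x^7-7ux^5+14u^2x^3-7u^3x=x^7-ux^5-u^2x^3-u^3x .
$$
It satisfies $\calD_7(y+z,yz)=y^7+z^7$. The next fact is classical~\cite[Chapter~7]{LN97}, and we include the usual proof.

\begin{lemma}\label{lem-perm}
If $3\nmid m$, then $\calD_7(x,u)$ permutes $\gf_q$.
\end{lemma}

\begin{proof}
The order of $9$ modulo $7$ is $3$, so $7\nmid q^2-1$ and taking seventh powers is injective on $\gf_{q^2}$. Given $x\in\gf_q$, let $y,z\in\gf_{q^2}$ be the roots of $Y^2-xY+u$. Then $y^7$ and $z^7$ have sum $\calD_7(x,u)$ and product $u^7$. Hence $\calD_7(x,u)$ determines the unordered pair $y^7,z^7$, then the pair $y,z$, and finally $x=y+z$.
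\end{proof}

\section{The skew Hadamard difference sets}\label{sec-main}

\subsection{The main theorem}

The goal of this section is the following result of Ding, Pott and Wang~\cite{DPW}.

\begin{theorem}\label{thm-main}
Let $m$ be odd and not divisible by $3$, and let $u\in\gf_q^*$. Then
$$
 D_u=\{\calD_7(x^2,u):x\in\gf_q^*\}
$$
is a skew Hadamard difference set in $(\gf_q,+)$.
\end{theorem}

The two lemmas and the corollary below hold for every $m\ge1$. The first lemma is proved directly in Appendix~\ref{sec-app}.

\begin{lemma}\label{lem-key}
If a sum of $n$ integers, each of the form $e3^i$ with $e\in\{1,3,5,7\}$ and $i\ge0$, is congruent to $(q-1)/2$ modulo $q-1$, then $n\ge m$.
\end{lemma}

We apply it to the character sums
$$
 S(g)=\sum_{x\in\gf_q^*}\chi(x)\,\xi_3^{\tr(g(x))},\qquad g\in\gf_q[x].
$$
Since $S(g)\in\bbZ[\xi_3]$, the number $|S(g)|^2$ is a rational integer.

\begin{lemma}\label{lem-div}
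If $g$ is odd and has degree at most $7$, then $q$ divides $|S(g)|^2$.
\end{lemma}

\begin{proof}
Let $t(x)\in\{0,1,-1\}$ be the integer representing $\tr(g(x))$, and put
$$
 N_r=\sum_{x\in\gf_q^*}\chi(x)\,t(x)^r\in\bbZ\qquad(r=1,2).
$$
We have $2\xi_3^{t}=2+\sqrt{-3}\,t-3t^2$ for $t=0,\pm1$, and $\sum_x\chi(x)=0$. Hence $2S(g)=\sqrt{-3}\,N_1-3N_2$, and
$$
 4|S(g)|^2=3N_1^2+9N_2^2 .
$$
It is therefore enough to show that $v_\frp(N_r)\ge(m-r)/2$.

Expanding the trace gives $\tr(g(x))=\sum_{j=1}^s c_jx^{\mu_j}$, where $c_j\in\gf_q$ and each $\mu_j$ has the form $e3^i$ with $e\in\{1,3,5,7\}$. Choose $C_j\in R$ reducing to $c_j$. For $x\in\gf_q^*$ we then have
$$
 T(x):=\sum_{j=1}^sC_j\,\omega(x)^{\mu_j}\equiv t(x)\pmod{\frp}.
$$
As $a^3-b^3=(a-b)^3+3ab(a-b)$, cubing turns a congruence modulo $\frp^k$, $k\ge1$, into one modulo $\frp^{k+1}$. Thus $T(x)^q\equiv t(x)^q=t(x)\pmod{\frp^{m+1}}$. Replacing $t(x)^r$ by $T(x)^{rq}$ and using the multinomial theorem, we find that, modulo $\frp^{m+1}$,
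$$
 N_r\equiv\sum_{k_1+\cdots+k_s=rq}\frac{(rq)!}{k_1!\cdots k_s!}\,
 C_1^{k_1}\cdots C_s^{k_s}
 \sum_{x\in\gf_q^*}\omega(x)^{k_1\mu_1+\cdots+k_s\mu_s-(q-1)/2}.
$$
The inner sum vanishes unless $\sum_jk_j\mu_j\equiv(q-1)/2\pmod{q-1}$. When this congruence holds, write each $k_j$ as a sum of $w(k_j)$ powers of $3$. Lemma~\ref{lem-key} then gives $\sum_jw(k_j)\ge m$. Since $w(rq)=r$, the multinomial coefficient has valuation at least $(m-r)/2$ by~\eqref{eqn-leg}. Hence so does $N_r$.
\end{proof}

The passage from divisibility to exact absolute values is an averaging argument. The idea goes back to~\cite{CXS94}.

\begin{corollary}\label{coro-abs}
Let $f$ be an odd permutation polynomial of $\gf_q$ of degree at most $7$, and let $D=f(Q)$. Then $|1+2\psi_\beta(D)|^2=q$ for every $\beta\in\gf_q^*$.
\end{corollary}

\begin{proof}
Let $\beta\ne0$. Since $f$ permutes $\gf_q^*$, we have $\sum_{x\ne0}\psi_\beta(f(x))=-1$, and so $S(\beta f)=1+2\psi_\beta(D)$. This is nonzero, because $-1/2$ is not an algebraic integer. By Lemma~\ref{lem-div}, $|S(\beta f)|^2\ge q$. On the other hand, orthogonality and the injectivity of $f$ give
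$$
 \sum_{\beta\in\gf_q}|S(\beta f)|^2
 =q\sum_{\substack{x,y\in\gf_q^*\\ f(x)=f(y)}}\chi(x)\chi(y)=q(q-1).
$$
Hence each of the $q-1$ terms with $\beta\ne0$ equals $q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
By Lemma~\ref{lem-perm}, $f(x)=\calD_7(x,u)$ is an odd permutation polynomial. Put $D=f(Q)=D_u$. Since $m$ is odd, $-1$ is a nonsquare, so $Q$, $-Q$ and $\{0\}$ partition $\gf_q$. Their images $D$, $-D$ and $\{0\}$ under $f$ do so too. For $\beta\ne0$ it follows that $\psi_\beta(D)+\overline{\psi_\beta(D)}=-1$, and Corollary~\ref{coro-abs} becomes
$$
 q=|1+2\psi_\beta(D)|^2=4|\psi_\beta(D)|^2-1 .
$$
By~\eqref{eqn-count}, every $a\ne0$ is a difference of two elements of $D$ in exactly
$$
 \frac1q\left(\frac{(q-1)^2}{4}-\frac{q+1}{4}\right)=\frac{q-3}{4}
$$
ways.
\end{proof}

\subsection{Other polynomials and Paley type partial difference sets}

The same argument gives a more general statement.

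\begin{theorem}\label{thm-gen}
Let $f$ be an odd permutation polynomial of $\gf_q$ of degree at most $7$. Then $D=f(Q)$ is a skew Hadamard difference set in $(\gf_q,+)$ if $m$ is odd, and a Paley type partial difference set if $m$ is even.
\end{theorem}

\begin{proof}
For odd $m$, the proof of Theorem~\ref{thm-main} uses no other property of $f$. For even $m$ we have $Q=-Q$, so $D=-D$ is a set of $(q-1)/2$ nonzero elements and $\psi_\beta(D)$ is real. Corollary~\ref{coro-abs} and $\psi_0(D)=(q-1)/2$ give
$$
 |\psi_\beta(D)|^2=\frac{q-1}{4}-\psi_\beta(D)+
 \begin{cases} q(q-1)/4&\text{if }\beta=0,\\ 0&\text{if }\beta\ne0.\end{cases}
$$
For $a\ne0$, the count in~\eqref{eqn-count} is therefore $(q-1)/4-1$ if $a\in D$, and $(q-1)/4$ otherwise.
\end{proof}

\section{Conclusions}\label{sec-con}

We have shown that the theorem of Ding, Pott and Wang depends on only three properties of $\calD_7(x,u)$: it permutes $\gf_{3^m}$, it is odd, and its degree is less than $8$. We end with some remarks.
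\begin{itemize}
\item[(1)] By Lemma~\ref{lem-perm} and Theorem~\ref{thm-gen}, $\{\calD_7(x^2,u):x\in\gf_q^*\}$ is a Paley type partial difference set whenever $m$ is even and $3\nmid m$. This was checked by computer for $m=4,8$ and left open in~\cite[Section~4]{DPW}.
\item[(2)] Theorem~\ref{thm-gen} also covers the Paley sets in characteristic $3$ and the Ding--Yuan sets~\cite{DY06}, without reference to planar functions.
\item[(3)] Lemma~\ref{lem-key} implies that $w(a)+w(b)+w(c)\ge m$ whenever $a,b,c\ge0$ and $7a+5b+c\equiv(q-1)/2\pmod{q-1}$. This contains both inequalities in the appendix of~\cite{DPW}, the first being the case $c=0$.
\item[(4)] Lemma~\ref{lem-key} fails if $e=11$ is also allowed, since $7+11\cdot3=(3^4-1)/2$.
\end{itemize}

\appendix
\section{Appendix}\label{sec-app}

Here we prove the counting lemma. The sequence $(h_i)$ and its splitting at repeated values are adapted from Blache~\cite[Section~1]{Bla}.

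\begin{proof}[Proof of Lemma~\ref{lem-key}]
Fix an expression $e3^i$ for each term. Since $3^m\equiv1\pmod{q-1}$, we may assume that $0\le i<m$. Let $n_i$ be the number of terms with exponent $i$, and let $d_i$ be the sum of their coefficients $e$. Then
\begin{equation}\label{eqn-dn}
 0\le d_i\le7n_i,\qquad d_i\equiv n_i\pmod2 .
\end{equation}
Reading subscripts modulo $m$, define
$$
 h_i=\frac{2}{q-1}\left(d_i+3d_{i+1}+\cdots+3^{m-1}d_{i+m-1}\right)\ge0 .
$$
Directly from this definition,
\begin{equation}\label{eqn-rec}
 3h_{i+1}-h_i=2d_i .
\end{equation}
The hypothesis says that $h_m=h_0$ is an odd integer. Applying~\eqref{eqn-rec} for $i=m-1,\ldots,1$, we see that every $h_i$ is a positive odd integer.

Regard $h_0\to h_1\to\cdots\to h_m=h_0$ as a closed walk whose $i$-th step is $h_i\to h_{i+1}$. A closed walk that revisits a value before its end splits into two shorter closed walks. Repeating this, we partition the $m$ steps into cycles without repeated values, loops being allowed.

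Let $I$ be the set of steps of one such cycle, and put $\ell=|I|$ and $\nu=\sum_{i\in I}n_i$. Since the cycle is closed, $\sum_{i\in I}h_{i+1}=\sum_{i\in I}h_i$. Summing~\eqref{eqn-rec} over $I$ thus gives
$$
 \sum_{i\in I}h_i=\sum_{i\in I}d_i .
$$
The left side is a sum of $\ell$ distinct positive odd integers. Comparing with~\eqref{eqn-dn}, we obtain
$$
 \ell^2\le7\nu\qquad\text{and}\qquad\ell\equiv\nu\pmod2 .
$$
In particular $\nu>0$. If $\ell>\nu$, then $\ell\ge\nu+2$ by parity, and so $\ell^2\ge(\nu+2)^2\ge8\nu>7\nu$, a contradiction. Hence $\ell\le\nu$. Adding these inequalities over all the cycles gives $m\le n$.
\end{proof}

\end{document}
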